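# Isolated valuation rings: a short proof by splitting a Laurent polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, uniform proof of Spirito's theorems on the isolated points of the Zariski space. The general criterion follows directly from Chevalley's extension theorem. The theorems on one-dimensional valuation rings and on transcendental extensions follow from going-down and one computation with a Laurent polynomial. The argument also extends the one-dimensional theorem to valuation rings of any dimension. The Noetherian criterion is false as originally stated; we give a counterexample and prove the corrected criterion.

## 1. Statement and previous work

Let $D$ be a domain with quotient field $K$, and let $L\supseteq K$ be a field. For a subring $R\subseteq L$, write $\overline R$ for its integral closure **in $L$**. The *center* on $R$ of a valuation ring $V\supseteq R$ is $\mathfrak m_V\cap R$.

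Let $\operatorname{Zar}(L|D)$ be the set of valuation rings of $L$ containing $D$, and put $\operatorname{Zar}(D)=\operatorname{Zar}(K|D)$. All spaces carry the constructible topology. On $\operatorname{Zar}(L|D)$ it is generated by the conditions $x\in W$ and $x\notin W$, for $x\in L^\times$. The second condition means $x^{-1}\in\mathfrak m_W$. So a basis consists of the sets
$$Z(A,I)=\{W : A\subseteq W,\ I\subseteq\mathfrak m_W\},$$
where $A\subseteq L$ is a finitely generated $D$-algebra and $I$ is a finitely generated ideal of $A$.

On a prime spectrum, the topology is generated by the conditions $a\in\mathfrak p$ and $a\notin\mathfrak p$. All these spaces are Hausdorff, and center maps and contraction maps are continuous. An *isolated prime* is an isolated point of the spectrum.

**Theorem.** Let $V\in\operatorname{Zar}(L|D)$ have center $P$ on $D$.

**(A)** $V$ is isolated if and only if $V=\overline{A_M}$ for some finitely generated $D$-algebra $A\subseteq L$ and some isolated prime $M$ of $A$. One can take $M$ maximal.

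**(B)** The point $L$ is isolated if and only if $L/K$ is algebraic and $D$ is a Goldman domain, that is, $K=D[1/s]$ for some nonzero $s\in D$.

**(C)** $V$ is isolated if and only if, for some $t\in V$, it is the localization of $\overline{D[t]}$ at an isolated prime. If $\sqrt{PV}=\mathfrak m_V$, one can take $t=0$. In particular, if $L/K$ is algebraic and $\dim V=1$, then $V$ is isolated if and only if it is the localization of $\overline D$ at an isolated prime.

**(D)** If $D\neq K$ is a valuation ring and $L/K$ is transcendental, the space of extensions of $D$ to $L$ has no isolated points. For arbitrary $D$, if $\operatorname{trdeg}(L/K)\ge2$, then $\operatorname{Zar}(L|D)$ has no isolated points.

**(E)** Suppose $D$ is Noetherian and $L=K$. Let $Q$ be the center of $V$ on $\overline D$. Then $V$ is isolated if and only if $\operatorname{ht}Q\le1$ and $\operatorname{Spec}(D/P)$ is finite. If $D$ is integrally closed or universally catenary, $\operatorname{ht}Q$ can be replaced by $\operatorname{ht}P$.

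### Previous work

Apart from the extensions and the correction described below, these results are due to Spirito [S]. Numbering and quoted statements refer to the arXiv version. His proofs are the only ones I know in this generality.

- Part (A) is [S, Theorem 3.4]. Its proof uses a power series construction and a compactness theorem [S2, Theorem 3.6] derived from semistar operations. Part (B) is [S, Proposition 4.1].
- The case $L=K$, $\dim V=1$ of (C) is [S, Theorem 5.2]. Its proof is an induction based on a theorem of Seidenberg.
- Part (D) comprises [S, Theorems 7.3, 8.2, 8.4 and Corollaries 8.5, 8.6]. The proofs use the description of extensions to $K(X)$ by pseudo-monotone sequences [PS], conjugacy of extensions, and several reductions between fields.
- [S, Theorem 6.3] states (E) with $\operatorname{ht}P$ for every Noetherian domain.

Decaup and Rond [DR] treat function fields over a countable field. Related tools are Kuhlmann's density theorems [Ku], which use model theory, and the connectedness theorem of [HLOT], which uses Stein factorization.

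### What is new

Sections 2–4 prove (A)–(D) by one argument, using only the textbook facts (F1)–(F3) below. None of the tools just mentioned is needed, and neither is compactness.

Part (C) strengthens Spirito's theorem: it holds for all $V$ and $L$, and shows that adjoining one element always suffices. That element cannot always be omitted [S, Example 5.4].

Part (E) is a necessary correction. Since $\operatorname{ht}Q\le\operatorname{ht}P$, it contains the "if" direction of [S, Theorem 6.3]. The "only if" direction of that statement is false (Section 5). Section 6 corrects the homeomorphism classification deduced from it.

Proposition 4 below is a form of Zariski's Main Theorem, and we prove it from scratch. Applying going-down modulo a minimal prime of a conductor is Peskine's idea [P]. Here we use an ideal of denominators in the base ring, so that one computation (Lemma 3) replaces both his conductor lemmas and his separate treatment of simple extensions.

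### Standard facts

**(F1)** Every prime of a subring $R\subseteq L$ is the center of a valuation ring of $L$. The ring $\overline R$ is the intersection of the valuation rings of $L$ containing $R$ [M, Theorems 10.2, 10.4].

**(F2)** Integral extensions satisfy lying over, going-up and incomparability. An integral extension of domains with integrally closed base satisfies going-down [M, §9]. A polynomial ring over an integrally closed domain is integrally closed.

**(F3)** A finitely generated algebra over a field is Noetherian. If a field $F$ is a finitely generated algebra over a subring $R$, then $F$ is finite over the quotient field of $R$ (Zariski's lemma). Clearing denominators, $F$ is then integral over some $R[1/s]$, so $R$ is a Goldman domain.

## 2. The general criterion

**Lemma 1.** Let $A$ be a subring of $L$.

1. If $I$ is any ideal of $A$ and $Z(A,I)=\{V\}$, then $M=\sqrt I$ is maximal and $V=\overline{A_M}$.
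2. If $M$ is a prime of $A$ and $V=\overline{A_M}$ is a valuation ring of $L$, then $V$ is the unique valuation ring of $L$ with center $M$ on $A$.

*Proof.* (1) By (F1), every prime containing $I$ is the center of a member of $Z(A,I)$. So the center $M$ of $V$ is the only such prime, and $M=\sqrt I$ is maximal.

Clearly $\overline{A_M}\subseteq V$. Let $x\notin\overline{A_M}$. Then $M$ and $x^{-1}$ generate a proper ideal of $A_M[x^{-1}]$. Indeed, a relation
$$1=m+a_1x^{-1}+\dots+a_rx^{-r},\qquad m\in MA_M,\ a_i\in A_M,$$
multiplied by $x^r/(1-m)$, would be an integral equation for $x$. By (F1), some member of $Z(A,I)$ has $x^{-1}$ in its maximal ideal. That member is $V$, so $x\notin V$.

(2) By (F1) there is a valuation ring $W$ with center $M$. Any such $W$ contains $V$. The prime $\mathfrak m_W\cap V$ lies over $MA_M$, so it is maximal. Thus $W$ dominates $V$, and $W=V$. ∎

**Proof of (A).** If $V$ is isolated, then $\{V\}$ is a basic open set $Z(A,I)$. By Lemma 1(1), $V=\overline{A_M}$ with $M$ maximal. The prime $M$ is isolated because it is the only prime containing the finitely generated ideal $I$.

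Conversely, by Lemma 1(2), $\{V\}$ is the inverse image of $\{M\}$ under the center map of the open subspace $\operatorname{Zar}(L|A)$. ∎

For $R\subseteq V$, write $R_V$ for the localization of $R$ at the center of $V$. A **chart** for $V$ over $D$ is a finitely generated $D$-algebra $A\subseteq V$ such that the center $M$ of $V$ on $A$ is maximal and $V$ is integral over $A_M=A_V$. We have just shown that every isolated point has a chart.

**Proof of (B).** A chart $A$ for the point $L$ has $M=0$. So $A$ is a field and $L/A$ is algebraic, and (F3) gives both conditions. Conversely, under these conditions $\{L\}=Z(D[1/s],0)$. ∎

## 3. Removing generators

Say that $V$ is **essential over** a subring $R\subseteq V$ if $V=(\overline R)_V$. Equivalently, $V$ is a localization of a ring integral over $R$. This property passes to $V/\mathfrak p$ and the image of $R$, for every prime $\mathfrak p$ of $V$.

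**Lemma 2.** Suppose $V$ is essential over $R[y]$, where $y\in\mathfrak m_V$ is transcendental over $R$. Then $\mathfrak m_V\cap R=0$.

*Proof.* Replace $R$ by its integral closure in its own quotient field, and put $\mathfrak n=\mathfrak m_V\cap R$. The primes $\mathfrak nR[y]$ and $yR[y]$ are contained in the center of $V$ on $R[y]$. By going-down, both are contractions of primes of $V$, so they are comparable. This forces $\mathfrak n=0$. ∎

The next lemma is the main step.

**Lemma 3.** Let $R=\overline R$. Let $C=R[b_1,\dots,b_m]\subseteq L$ be integral over $R[y]$, where $y\in C$, and put
$$H=\{h\in R: hb_i\in R\text{ for all }i\}.$$
If $\mathfrak q$ is a prime of $C$ minimal over $HC$, then the image of $y$ in $C/\mathfrak q$ is transcendental over $R/(\mathfrak q\cap R)$.

*Proof.* Localizing at $R\setminus\mathfrak q$ preserves the hypotheses and commutes with forming $H$. So assume that $R/(\mathfrak q\cap R)$ is a field.

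If the conclusion fails, then $f(y)\in\mathfrak q$ for some monic $f\in R[T]$. Since $y$ is integral over $R[f(y)]$, we may replace $y$ by $f(y)$ and assume $y\in\mathfrak q$. Here $y\ne0$, since otherwise $C=R=H$.

Every valuation ring of $L$ containing $R$ contains either $y$, and hence $C$, or $y^{-1}$. By (F1),
$$C\cap R[y^{-1}]=R.\tag{1}$$

As an $R[y]$-module, $C$ is generated by finitely many monomials in the $b_i$, say of degree at most $N$. Hence $H^NC\subseteq R[y]$. The prime $\mathfrak q$ contains $y$ and is minimal over $H^{N+1}C$. So there are $s\in C\setminus\mathfrak q$ and $k\geq1$ with
$$sy^k\in H^{N+1}C\subseteq HR[y].$$
Divide by $y^k$ and split the resulting Laurent polynomial:
$$s=g+u,\qquad g\in HR[y],\quad u\in HR[y^{-1}].$$
The elements $u$ and $ub_i$ lie in $C$, because $u=s-g$. They also lie in $R[y^{-1}]$, by the definition of $H$. By (1) they lie in $R$, which says that $u\in H$. Therefore $s\in HC\subseteq\mathfrak q$, a contradiction. ∎

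**Proposition 4.** Suppose $V$ has a chart over $D$ and its center $P$ on $D$ satisfies $\sqrt{PV}=\mathfrak m_V$. Then $V$ is essential over $D$.

*Proof.* Replacing $D$ by $D_P$ does not change $(\overline D)_V$, and the chart localizes to a chart. So assume $P$ is maximal, and let $A=D[x_1,\dots,x_n]$ be a chart. For any subring $R\subseteq V$,
$$R=\overline R\ \text{ and }\ A\subseteq R_V\quad\Longrightarrow\quad V=R_V,\tag{2}$$
because $R_V$ then contains $A_V$ and is integrally closed in $L$.

By (F3), there are monic $f_i\in D[T]$ with $y_i=f_i(x_i)\in\mathfrak m_V$. Then $A$ is integral over $D[y_1,\dots,y_n]$, so $V$ is essential over this ring by (2).

We remove the $y_j$ one at a time. Suppose $V$ is essential over $D[y_1,\dots,y_j]$, with $j\ge1$. Put $R=\overline{D[y_1,\dots,y_{j-1}]}$ and $y=y_j$. We must show $V=R_V$.

Write $x_i=b_i/b_0$, where $b_0,\dots,b_n$ are integral over $R[y]$ and $b_0\notin\mathfrak m_V$. Let $C=R[y,b_0,\dots,b_n]$, and let $H$ be the ideal of Lemma 3 for these generators. If some $h\in H$ lies outside $\mathfrak m_V$, then $x_i=hb_i/hb_0\in R_V$, and (2) finishes the step.

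Otherwise, choose a prime $\mathfrak q\subseteq\mathfrak m_V\cap C$ minimal over $HC$. Since $A_V\subseteq C_V$, the ring $V$ is integral over $C_V$. Hence $\mathfrak q=\mathfrak p\cap C$ for a prime $\mathfrak p$ of $V$. By Lemma 3, the image of $y$ in $V/\mathfrak p$ is transcendental over the image of $R$. Lemma 2, applied to $V/\mathfrak p$, gives $P\subseteq\mathfrak p$. So $\mathfrak p=\mathfrak m_V$. But then the image of $y$ is zero, a contradiction. ∎

**Corollary 5.** If $V$ has a chart over $D$, then $V$ is essential over $D[t]$ for some $t\in\mathfrak m_V$.

*Proof.* Let $A$ be a chart with center $M$. The ring $A_M/PA_M$ is Noetherian by (F3). So $MA_M$ is generated by $P$ and a finite nonempty set. Let $t$ be an element of least value in that set. Then $MV=PV+tV$, and this ideal has radical $\mathfrak m_V$ because $V$ is integral over $A_M$.

The center of $V$ on $A[t]$ is maximal, since $V/\mathfrak m_V$ is algebraic over the field $A/M$. Thus $A[t]$ is a chart over $D[t]$. The center on $D[t]$ contains $P$ and $t$, so Proposition 4 applies. ∎

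## 4. Proofs of (C) and (D)

**Proof of (C).** Suppose $V=B_Q$, where $B=\overline{D[t]}$ and $Q$ is isolated. By Lemma 1(2), $V$ is isolated in $\operatorname{Zar}(L|B)=\operatorname{Zar}(L|D[t])$, which is open in $\operatorname{Zar}(L|D)$.

Conversely, let $V$ be isolated. By Corollary 5, $V=B_Q$ with $B=\overline{D[t]}$ and $Q=\mathfrak m_V\cap B$. By Proposition 4 we can take $t=0$ if $\sqrt{PV}=\mathfrak m_V$.

The point $V$ is cut out by finitely many conditions $a_i/s\in W$ and $c_j/s\in\mathfrak m_W$, with $a_i\in B$, $c_j\in Q$ and $s\in B\setminus Q$. Let $Q'$ be a prime of $B$ containing the $c_j$ but not $s$. By (F1), $Q'$ is the center of some $W$, and this $W$ satisfies the conditions. So $W=V$ and $Q'=Q$. Hence $Q$ is isolated.

Finally, suppose $L/K$ is algebraic and $\dim V=1$. Then $V$ does not contain $K$, so $P\ne0$ and $\sqrt{PV}=\mathfrak m_V$. ∎

**Proof of (D).** We prove the following statement for arbitrary $D$.

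> If $L/K$ is transcendental and $V$ is isolated among the valuation rings with center $P$ on $D$, then $P=0$ and $\operatorname{trdeg}(L/K)=1$.

This gives both assertions, since the extensions of a valuation ring $D$ are exactly the valuation rings centered on $\mathfrak m_D$.

We may replace $D$ by $D_P$. Then $\{V\}=Z(A,I+PA)$ for some basic open set $Z(A,I)$, so $V$ has a chart by Lemma 1(1). By Corollary 5, $V$ is essential over $D[t]$ for some $t\in\mathfrak m_V$. In particular $L/K(t)$ is algebraic. So $t$ is transcendental over $K$ and $\operatorname{trdeg}(L/K)=1$. Lemma 2 gives $P=0$. ∎

## 5. Noetherian domains

Here $L=K$. Besides Krull's principal ideal theorem, we use three classical results on a Noetherian domain $D$.

- $D$ is a Goldman domain if and only if its spectrum is finite, and then $\dim D\le1$ [K, Theorem 146].
- (Mori–Nagata) $\overline D$ is a Krull domain, with finitely many primes over each prime of $D$ [N, (33.10)].
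- (Dimension formula) Suppose $D$ is universally catenary, $A\subseteq K$ is a finitely generated $D$-algebra, and $M$ is a prime of $A$ over $P$ with algebraic residue field extension. Then $\operatorname{ht}M=\operatorname{ht}P$ [M, Theorem 15.6].

**Proof of (E).** Let $V$ be isolated, with chart $A$ and center $M$. Since $A$ is Noetherian, $MV=aV$ for some $a\in M$. A prime of $A_M$ containing $a$ lifts to a prime of $V$, and therefore contains $M$. By the principal ideal theorem,
$$\dim V=\operatorname{ht}M\le1.$$
By (C), or trivially if $V=K$, we have $V=\overline D_Q$. Thus $\operatorname{ht}Q\le1$. By (F3) applied to $A/M$, the ring $D/P$ is a Goldman domain, so its spectrum is finite. If $D$ is integrally closed, then $P=Q$. If $D$ is universally catenary, then $\operatorname{ht}P=\operatorname{ht}M\le1$.

Conversely, suppose $\operatorname{Spec}(D/P)$ is finite and $\operatorname{ht}Q\le1$. (The latter holds whenever $\operatorname{ht}P\le1$.) By Mori–Nagata, $\overline D_Q$ is a field or a discrete valuation ring. It is dominated by $V$, so it equals $V$.

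Since $P$ is finitely generated, the primes containing $P$ form a finite open subset of $\operatorname{Spec}D$. The inverse image of this set in the Hausdorff space $\operatorname{Spec}\overline D$ is also finite and open. So $Q$ is isolated, and $V$ is isolated by (C). ∎

### Why the height must be measured in $\overline D$

The following ring is a standard variant of Nagata's example [N, Appendix, Example 2]; compare [EGA, 5.6.11].

Fix $d\ge2$ and let $k=\mathbb Q(z_1,z_2,\dots)$. Let $R$ be the semilocalization of $k[x,y_1,\dots,y_{d-1}]$ at the primes $(x-1)$ and $(x,y_1,\dots,y_{d-1})$. Its maximal ideals $\mathfrak m$ and $\mathfrak n$ have heights $1$ and $d$. Their residue fields $k(y_1,\dots,y_{d-1})$ and $k$ are isomorphic as abstract fields. Put $J=\mathfrak m\cap\mathfrak n$, identify $R/J$ with $k\times k$, and let $D\subseteq R$ be the inverse image of the diagonal.

Then $R=D+De$, where $e$ lifts $(1,0)$. A subring over which a Noetherian ring is module-finite is Noetherian (Eakin–Nagata, [M, Theorem 3.7]). Both maximal ideals of $R$ contract to $J$. So $D$ is a countable Noetherian local domain of dimension $d$, with maximal ideal $J$. Since $J$ is a nonzero common ideal and $R$ is normal, the two rings have the same quotient field and $\overline D=R$.

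Every $W\in\operatorname{Zar}(D)$ therefore contains $R$, and
$$x-1\in\mathfrak m_W\iff \mathfrak m_W\cap R=\mathfrak m\iff W=R_{\mathfrak m}.$$
So $R_{\mathfrak m}$ is isolated, although its center on $D$ has height $d$. This contradicts [S, Theorem 6.3].

For $d\ge3$ it also contradicts [S, Corollary 6.4 and Theorem 6.11]. According to these, Noetherian local domains of dimension at least three have no isolated valuation overrings, and the countable ones all have homeomorphic Zariski spaces.

## 6. The countable local case

**Corollary 6.** Let $D,D'$ be countable Noetherian local domains that are not fields, with integral closures taken in their quotient fields. Then $\operatorname{Zar}(D)$ and $\operatorname{Zar}(D')$ are homeomorphic if and only if one of the following holds:

1. both rings have dimension $1$, and $|\operatorname{Max}\overline D|=|\operatorname{Max}\overline{D'}|$;
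2. both have dimension $2$;
3. both have dimension at least $3$, and the two spaces have the same number of isolated points.

In case 3 that number is zero for universally catenary rings. So the classification in [S] holds unchanged for such rings.

*Proof.* The space $X=\operatorname{Zar}(D)$ is a closed subspace of $\{0,1\}^K$, hence compact, metrizable and zero-dimensional. By Brouwer's theorem, a nonempty space of this kind without isolated points is a Cantor set [W, Theorem 30.3].

Put $d=\dim D$. If $d=1$, then $X$ consists of $K$ and the localizations of $\overline D$ at its finitely many maximal ideals.

Let $d\ge2$. Let $S$ be the countable set of isolated points, and put $Y=X\setminus S$. By (E), $K\in Y$, and the members of $S$ are localizations of the Krull domain $\overline D$ at height-one primes. The sets $U_a=\operatorname{Zar}(D[1/a])$, for nonzero nonunits $a\in D$, form a neighborhood basis of $K$. Each contains all but finitely many members of $S$. So $S\cup\{K\}$ is closed, and is either finite or a convergent sequence with its limit $K$. Since $Y\setminus\{K\}$ is open in $X$, only $K$ can be isolated in $Y$.

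If $d=2$, then $U_a\subseteq S\cup\{K\}$ by (E). Thus $S\cup\{K\}$ is clopen, and it is infinite because $K\notin S$. Its complement contains any valuation ring centered on a height-two prime of $\overline D$. So $X$ is the disjoint union of a Cantor set and a convergent sequence with its limit.

If $d\ge3$, extend a given $a$ to a system of parameters $a,b,\dots$ of $D$. Choose a prime $P\ni b$ with $\dim D/P=d-1$. Then $P\neq0$, $a\notin P$, and $\operatorname{Spec}(D/P)$ is infinite. By (E), a valuation ring centered on $P$ lies in $(U_a\cap Y)\setminus\{K\}$. So $Y$ is a Cantor set.

Given two rings of dimension at least $3$, homogeneity of the Cantor set gives a homeomorphism $Y\to Y'$ sending $K$ to $K'$. Any bijection $S\to S'$ extends it to a homeomorphism $X\to X'$, as one checks on the closed sets $Y$ and $S\cup\{K\}$.

The three cases are topologically distinct: the set of nonisolated points is respectively empty, a space with exactly one isolated point, or a Cantor set. The numbers appearing in cases 1 and 3 are topological invariants.

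Finally, let $D$ be universally catenary, and let $P$ be the center of an isolated point. Then $d=\operatorname{ht}P+\dim D/P\le2$ by (E). ∎
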